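\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Fuglede's conjecture for a union of two cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Fuglede's conjecture holds in every dimension for unions of two disjoint axis-parallel cubes of arbitrary sizes. When the sizes differ, all spectra and all tiling sets are translates of lattices, which we list. The same is true for two axis-parallel boxes whose side lengths lie outside an explicit set of measure zero. Mathematics Subject Classification: 42B05, 52C22.
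\end{abstract}

\section{The results}

Write $e(s)=e^{2\pi is}$ and $e_\xi(x)=e(\xi\cdot x)$. A set $\Omega\subset\R^d$ of finite positive measure is \emph{spectral}, with \emph{spectrum} $\Lambda$, if $\{e_\la\}_{\la\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. It \emph{tiles}, with \emph{tiling set} $T$, if $\sum_{z\in T}\chi_\Omega(x-z)=1$ almost everywhere. Fuglede \cite{Fug} conjectured that the two properties are equivalent, and showed that a lattice $L$ is a tiling set exactly when its dual $L^*$ is a spectrum.

The conjecture is true for convex bodies \cite{LM}. It is false in general, already for finite unions of cubes \cite{Tao}, \cite{KM}, and a recent preprint gives counterexamples in the plane \cite{Zh}. \L aba \cite{L} proved it for unions of two intervals and found all their spectra. On the line it has since been proved for three intervals \cite{BKKM}, \cite{Shi}, and spectral unions of four intervals have been shown to tile \cite{Bell}. In higher dimensions, Kolountzakis \cite{K3} treated products in which one factor is a union of two intervals. Chen, Fan, Kolountzakis and Lai \cite{CFKL} studied unions of a few \emph{congruent} cubes, including three unit squares in the plane.

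Here we extend \L aba's theorem to all dimensions, with no condition on the sizes of the two cubes. More generally, let $\Omega\subset\R^d$ be a union of two disjoint open axis-parallel boxes. After a translation, and after permuting and rescaling the coordinates,
\begin{equation}\label{omega}
\Omega=(A\times Q)\cup\big((B\times Q)+t\big),\qquad
A=\prod_{j=1}^n(0,a_j),\quad B=\prod_{j=1}^n(0,b_j),
\end{equation}
where $0\le n\le d$, $Q=(0,1)^{d-n}$, and $a_j\ne b_j$ for all $j\le n$. Points of $\R^d$ are written $t=(t',t'')$ with $t'\in\R^n$. We shall assume one of the following:

\smallskip
(H1) $2b_j/a_j\notin\Z$ for every $j\le n$;

\smallskip
(H2) $a_j/b_j\in\Z$ for every $j\le n$.

\smallskip
A \emph{signed permutation} $\pi=(\sigma,\eta)$ consists of a permutation $\sigma$ of $\{1,\dots,n\}$ and signs $\eta_1,\dots,\eta_n$. We call it an \emph{odd cycle} if $n\ge1$, $\sigma$ is a single cycle of length $n$, and $\eta_1\cdots\eta_n=-1$. With $\be_j$ denoting the coordinate vectors, put
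\[
g_i=a_i\be_i-\eta_ib_{\sigma(i)}\be_{\sigma(i)},\qquad
L_\pi=\sum_{i=1}^n\Z g_i,\qquad
t_\pi=-\sum_{i:\,\eta_i=-1}b_{\sigma(i)}\be_{\sigma(i)}.
\]

\begin{theorem}\label{thm1}
Let $\Omega$ be as in \eqref{omega}, and assume (H1) or (H2). Then $\Omega$ is spectral if and only if it tiles, and this happens if and only if one of the following holds:

\smallskip
(i) $t'\in t_\pi+L_\pi$ for some odd cycle $\pi$;

\smallskip
(ii) some coordinate of $t''$ is a non-zero integer.

\smallskip\noindent
If $n=d$, the tiling sets of $\Omega$ are exactly the translates of the lattices $L_\pi$ with $\pi$ as in (i), and the spectra are exactly the translates of their duals.
\end{theorem}

\begin{theorem}\label{thm2}
For every $d\ge1$, a union of two disjoint axis-parallel cubes in $\R^d$, of any sizes, is spectral if and only if it tiles.
\end{theorem}

To deduce Theorem \ref{thm2}, let the sides be $a\ge b$. If $a=b$, then $n=0$ and the hypotheses are empty. If $a=2b$, then (H2) holds, and in all other cases (H1) does. For $d=1$, conditions \emph{(i)} and \emph{(ii)} give the two families found in \cite{L}. The main new case is that of unequal cubes; equal cubes need only an argument of Keller's type.

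Since the two boxes may be interchanged, Theorem \ref{thm1} applies to every pair of boxes unless some $b_j/a_j$ and some $a_l/b_l$, with $j,l\le n$, both lie in $\frac12\Z$. Of these exceptional pairs we settle only those covered by (H2). For instance, a $2\times5$ rectangle together with a $1\times2$ rectangle is not covered.

The sufficiency of \emph{(i)} is essentially known. Lattices of this cyclic form occur in the work of Stein \cite{St} and Kolountzakis \cite{K1} on notched and extended cubes. For two unequal cubes they give the Pythagorean tilings, which F\"uhrer \cite{Fu} proved to be unique among lattice tilings. See also \cite{Ze} for a related uniqueness theorem on perfect codes. Our task is to recover these lattices from an arbitrary tiling or spectrum, with no periodicity assumed.

Under (H1) we shall do this by comparing the $2^n$ corners of $A$ with those of $B$. A tiling matches the two sets of corners bijectively, and a spectrum relates them by an invertible linear map. In both cases the map turns out to be a symmetry of $\{0,1\}^n$, and this symmetry is $\pi$. The argument breaks down when some $a_j=2b_j$. We then use parity along lines in the $j$-th direction, through a count for tilings and a trace computation for spectra.

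\section{Lattices and short vectors}

Throughout, $V=|A|+|B|$ and $\hat f(\xi)=\int f\,\overline{e_\xi}$. For $\gamma\in\Z^n$ we write $\gamma a=(\gamma_ja_j)_j$ and $\gamma b=(\gamma_jb_j)_j$. The letters $\alpha,\ep$ denote elements of $\{0,1\}^n$, and $|\alpha|=\sum\alpha_j$. We begin with the easy part of Theorem \ref{thm1}, using the method of \cite{K1}.

\begin{proposition}\label{suff}
If $\pi$ is an odd cycle, then $A\cup(B+t_\pi)$ is a fundamental domain for the lattice $L_\pi$. If (i) or (ii) holds, then $\Omega$ tiles and is spectral.
\end{proposition}

\begin{proof}
When $\sigma$ is a single cycle,
\begin{equation}\label{det}
\det(g_1,\dots,g_n)=|A|-\eta_1\cdots\eta_n|B|.
\end{equation}
So $L_\pi$ has covolume $V$, and it suffices to show that $\int_Ae_\xi+e(t_\pi\cdot\xi)\int_Be_\xi=0$ for $0\ne\xi\in L_\pi^*$. Put $u_j=e(a_j\xi_j)$ and $v_j=e(b_j\xi_j)$, so that $u_i=v_{\sigma(i)}^{\eta_i}$. Then $\prod(1-u_j)=-e(t_\pi\cdot\xi)\prod(1-v_j)$, which is the claim if no $\xi_j$ vanishes. Otherwise there is an $i$ with $\xi_i\ne0=\xi_{\sigma(i)}$, whence $u_i=1$ and $\int_Ae_\xi=0$. There is also an $i$ with $\xi_i=0\ne\xi_{\sigma(i)}$, whence $\int_Be_\xi=0$.

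If \emph{(i)} holds, it follows that $\Omega$ is a fundamental domain for $L_\pi\times\Z^{d-n}$, so it is spectral by \cite{Fug}.

Suppose next that $d>n$ and $t_d=m\in\Z\setminus\{0\}$. If $n\ge1$, take any odd cycle $\pi$, put $s=(t_\pi,0)\in\R^d$, and let $\Gamma$ be generated by $L_\pi\times\Z^{d-n-1}\times\{0\}$ and $(t-s)/m$. The set $(A\cup(B+t_\pi))\times Q$ tiles with $\Gamma$, layer by layer. So does $\Omega$, because $t-s\in\Gamma$.

If $n=0$, let $\Gamma$ be generated by $\Z^{d-1}\times\{0\}$ and $t/m$; then $Q$ is a fundamental domain for $\Gamma$. The points $z\in\Gamma$ with $z_d\equiv0,\dots,|m|-1\pmod{2|m|}$ form a tiling set for $\Omega$. The frequencies $\Gamma^*$ and $\Gamma^*+\be_d/(2m)$ give orthogonal bases for the functions satisfying $f(x+t)=f(x)$ and $f(x+t)=-f(x)$, $x\in Q$, respectively. Together they form a spectrum.
\end{proof}

Let $S_j=\{ka_j+lb_j:\ k,l=0,1,2,\dots\}$. We call $z\in\R^n$ \emph{short} if $|z_j|\notin a_j+S_j$ for every $j$. If $b_j$ or $2b_j$ lies in $a_j+S_j$, then $2b_j/a_j\in\Z$. Hence:
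\begin{equation}\label{short}
\text{under (H1), $\gamma b$ is short for all }\gamma\in\{0,\pm1,\pm2\}^n.
\end{equation}
The next lemma adapts Keller's shifting argument \cite{Kel} to two boxes. It does not require $a_j\ne b_j$.

\begin{lemma}\label{keller}
Let $z$ be short. There is a finitely supported signed measure $\kappa$ of total mass $1$ such that, almost everywhere, $\chi_A*\kappa$ and $\chi_B*\kappa$ take only the values $0,1$, and $\chi_A*\kappa=1$ on $D\cup(D+z)$. Here $D=(0,\delta)^n$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By taking products we may assume $n=1$. Let
\[
U=\big(\{0,z\}+S+(0,\delta)\big)\cup(|z|,\infty),
\]
and let $\kappa$ be the derivative of $\chi_U$. Then $\chi_A*\kappa(x)=\chi_U(x)-\chi_U(x-a)$, and similarly for $B$. These functions take the values $0,1$, since $U+a$ and $U+b$ lie in $U$. As $z$ is short, the locally finite set $\{0,z\}+S$ contains neither $-a$ nor $z-a$. So for small $\delta$, every $x\in D\cup(D+z)$ has $x\in U$ and $x-a\notin U$.
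\end{proof}

\begin{lemma}\label{coset}
Assume (H1), and let $\pi$ be a signed permutation such that $L_\pi$ contains no non-zero short vector. Then $L_\pi$ is a lattice of full rank, and each of its cosets in $\R^n$ contains a short vector. If its covolume is $V$, then $\pi$ is an odd cycle.
\end{lemma}

\begin{proof}
The group $L_\pi$ is a product over the cycles of $\sigma$. Consider one cycle, labelled $1\to2\to\dots\to m\to1$. Reflecting coordinates, we may assume that $\eta_1=\dots=\eta_{m-1}=1$; this does not change the product of the signs. If $\eta_m=1$, then $g_1+\dots+g_m=(a_j-b_j)_{j\le m}$ is non-zero, and it is short because $b_j/a_j\notin\Z$. Thus $\eta_m=-1$. By \eqref{det}, the covolume of $L_\pi$ is the product over the cycles $C$ of $\prod_Ca_j+\prod_Cb_j$, which exceeds $V$ if there is more than one cycle.

It remains to find a short vector in a coset $x+L_\pi$, and we may again work with one cycle. The points of the coset have coordinates
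\[
x_j+k_ja_j-k_{j-1}b_j\quad(1\le j\le m),\qquad k_0,\dots,k_m\in\Z,\quad k_0+k_m=0.
\]
Put $P_j=a_j+S_j$, and let $I_j(k)$ be the set of integers $l$ with $x_j+la_j-kb_j\notin P_j\cup(-P_j)$. Since $P_j+a_j\subset P_j$, this is an interval of integers. It contains the $l$ for which $x_j+la_j-kb_j\in[0,a_j)$, and that $l$ is a non-decreasing function of $k$.

We claim that $I_j(k)$ meets $I_j(k+1)$. Since $P_j+b_j\subset P_j$, it suffices to find, in a given class modulo $a_j$, a number $s$ with $s\notin P_j$ and $s-b_j\notin-P_j$. Start with $s\in[0,a_j)$, and replace $s$ by $s+a_j$ for as long as $s-b_j\in-P_j$. The process stops. It never enters $P_j$, for otherwise $a_j+b_j\in P_j+P_j$, which gives $b_j/a_j\in\Z$. This proves the claim.

Let $I(k)$ be the set of last terms of the sequences $k=k_0,k_1,\dots,k_m$ with $k_j\in I_j(k_{j-1})$. By induction on $m$, each $I(k)$ is an interval and meets $I(k+1)$. Hence $\bigcup_k(k+I(k))$ is an interval of integers. It is unbounded in both directions, by the non-decreasing choices above, so it contains $0$. This gives the required vector.
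\end{proof}

If (H2) holds and (H1) fails, then some $a_j=2b_j$. In this case we may rescale and renumber so that
\begin{equation}\label{two}
b_1=\dots=b_n=1,\qquad a_1=2,\qquad a_2,\dots,a_n\in\{2,3,\dots\}.
\end{equation}
We then put $G=\prod_{j=2}^n\{0,\dots,a_j-1\}$, $F=\{0,1\}\times G$ and $N=\#G$, so that $V=2N+1$.

\begin{lemma}\label{digits}
Assume \eqref{two}. Let $c_2,\dots,c_n$ be integers such that $p\mapsto\sum c_jp_j$ maps $G$ onto $N$ consecutive integers. Then each $2c_j$ is prime to $V$, and for some odd cycle $\pi$,
\[
L_\pi=\Big\{z\in\Z^n:\ z_1\equiv2\sum_{j\ge2}c_jz_j\pmod V\Big\}.
\]
\end{lemma}

\begin{proof}
The map $p\mapsto\sum|c_j|p_j$ is a bijection of $G$ onto $\{0,\dots,N-1\}$. Renumber so that $|c_2|\le\dots\le|c_n|$. If the coordinates before the $j$-th produce $\{0,\dots,M-1\}$, then $|c_j|\ge M$ by injectivity and $|c_j|\le M$ by surjectivity. By induction $2|c_j|=a_1\cdots a_{j-1}$, which divides $V-1$. The congruence therefore reads $\sum_{j\ge1}s_ja_1\cdots a_{j-1}z_j\equiv0$, with signs $s_j$. Take $\sigma(i)=i+1$ cyclically, $\eta_i=s_is_{i+1}$ for $i<n$, and $\eta_n=-s_ns_1$. Every $g_i$ satisfies the congruence, and both lattices have covolume $V$.
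\end{proof}

\section{Tiling implies spectrum}

In convolutions we identify a locally finite set, possibly with multiplicities, with its counting measure.

\begin{proposition}\label{tilerigid}
Let $n\ge1$ and assume (H1) or (H2). Suppose that non-empty locally finite multisets $X,Y\subset\R^n$ satisfy
\begin{equation}\label{dual}
\chi_A*X+\chi_B*Y=1,\qquad \chi_{-A}*Y+\chi_{-B}*X=1
\end{equation}
almost everywhere. Then, for some odd cycle $\pi$, $X$ is a coset of $L_\pi$ and $Y=X+t_\pi$.
\end{proposition}

Clearly all multiplicities are $1$. Note also that \eqref{dual} is preserved when $(X,Y)$ is replaced by $(-Y,-X)$.

\begin{proof}[Proof under (H1)]
No two points of $X$ have a short difference. Otherwise, convolving the first equation with the measure of Lemma \ref{keller} would make its left side at least $2$ on a cube. By symmetry the same holds for $Y$.

Applying $\partial_1\cdots\partial_n$ to \eqref{dual}, we obtain for all $p\in\R^n$:
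\begin{align}
\sum_\alpha(-1)^{|\alpha|}\chi_X(p-\alpha a)&=-\sum_\ep(-1)^{|\ep|}\chi_Y(p-\ep b),\label{c1}\\
\sum_\alpha(-1)^{|\alpha|}\chi_Y(p+\alpha a)&=-\sum_\ep(-1)^{|\ep|}\chi_X(p+\ep b).\label{c2}
\end{align}
Consider the coincidences of corners
\begin{equation}\label{contact}
x+\alpha a=y+\ep b,\qquad x\in X,\ y\in Y.
\end{equation}
Fix $y$. By \eqref{short}, the right side of \eqref{c1} is non-zero at $p=y+\ep b$, so every $\ep$ occurs in \eqref{contact} with some $\alpha$. Also by \eqref{short}, each $\alpha$ occurs with at most one $\ep$. Hence the pairs that occur form the graph of a bijection $\ep=\rho_y(\alpha)$ of $\{0,1\}^n$. Fixing $x$ instead and using \eqref{c2} at $p=x-\ep b$, we get a bijection $\ep=\rho^x(\alpha)$.

Now fix $y$ and $i$. For $\alpha$ with $\alpha_i=0$, let $x=y+\rho_y(\alpha)b-\alpha a\in X$. The corner $\alpha+\be_i$ of $A+x$ yields a point
\[
y'=y+a_i\be_i+\gamma b\in Y,\qquad \gamma=\rho_y(\alpha)-\rho^x(\alpha+\be_i)\in\{0,\pm1\}^n.
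\]
Here $\gamma\ne0$, since $\rho_y(\alpha)=\rho^x(\alpha)$. By \eqref{short}, $\gamma$ does not depend on $\alpha$. If $\gamma_j\ne0$, it follows that $\rho_y(\alpha)_j$ is constant on the facet $\{\alpha_i=0\}$. As $\rho_y$ is injective, there is only one such $j$. Call it $\sigma(i)$ and write $\gamma=-\eta_i\be_{\sigma(i)}$. Since $\rho_y$ is a bijection, for all $\alpha$ we have
\[
\rho_y(\alpha)_{\sigma(i)}=\alpha_i\ \text{ if }\eta_i=1,\qquad
\rho_y(\alpha)_{\sigma(i)}=1-\alpha_i\ \text{ if }\eta_i=-1.
\]
Thus $\pi=(\sigma,\eta)$ is a signed permutation, $\rho_y$ is the corresponding symmetry of the cube, and $y'=y+g_i$. For $\alpha_i=0$,
\[
\rho_{y'}(\alpha+\be_i)=\rho^x(\alpha+\be_i)=\rho_y(\alpha)-\gamma=\rho_y(\alpha+\be_i).
\]
Two symmetries of the cube that agree on a facet are equal, so $\rho_{y'}=\rho_y$. Starting from the facet $\{\alpha_i=1\}$, we find in the same way that $y-g_i\in Y$ and $\rho_{y-g_i}=\rho_y$.

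Therefore $Y\supset y+L_\pi$. Taking $\alpha=0$ in \eqref{contact} gives $X\supset y-t_\pi+L_\pi$. By Lemma \ref{coset} and the absence of short differences, both inclusions are equalities. Then \eqref{dual} shows that the covolume is $V$, so $\pi$ is an odd cycle.
\end{proof}

\begin{proof}[Proof under \eqref{two}]
Assume first that $X,Y\subset\Z^n$. Then \eqref{dual} becomes
\begin{equation}\label{disc}
F*X+Y=1,\qquad (-F)*Y+X=1\qquad\text{on }\Z^n.
\end{equation}
By a \emph{row} we mean a line of $\Z^n$ parallel to $\be_1$.

Suppose that $x,x+s\be_1\in X$ with $s>0$ odd. On each of the $N$ rows through $x+F$, the gap between $x+F$ and $x+s\be_1+F$ has odd length $s-2$, so it contains a point of $Y$. The sets $y-F$, $y\in Y$, are disjoint, so the first coordinates of these $N$ points differ pairwise by at least $2$. Hence $s\ge2N+1=V$. By symmetry the same bound holds for $Y$.

Consecutive points of $Y$ on a row are an odd distance apart, and likewise for $X$. So any $V$ consecutive points of a row include at most one point of $X$ and at most one of $Y$. Summing the first equation of \eqref{disc} over such segments, we see that they always include exactly one of each. Thus there are $f,h:\Z^{n-1}\to\Z/V\Z$ with
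\[
X=\{(m,p):\ m\equiv2f(p)\},\qquad Y=\{(m,p):\ m\equiv2h(p)-1\}.
\]
On the row indexed by $p$, \eqref{disc} says that
\begin{equation}\label{arcs}
f(p-G)=h(p)+\{0,\dots,N-1\},\qquad h(p+G)=f(p)-\{0,\dots,N-1\}.
\end{equation}

Every edge and every unit square of $\Z^{n-1}$ lies in a translate of $G$. So the increment of $f$ along an edge has a unique representative of modulus less than $N$, and these representatives sum to zero around each unit square. They define an integer-valued lift of $f$, which maps each translate of $G$ onto $N$ consecutive integers. Lift $h$ in the same way. The function $p\mapsto\min f(p-G)$ is congruent to $h$. Its increments have modulus less than $N$, because adjacent translates of $G$ overlap, so it differs from $h$ by a constant. Arguing similarly with the second equation of \eqref{arcs}, we get
\[
h(p)=\frac1N\sum_{q\in G}f(p-q)+\text{const},\qquad
f(p)=\frac1N\sum_{q\in G}h(p+q)+\text{const}.
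\]
The function $f(p+\be_j)-f(p)$ thus takes finitely many values and equals its own average over the points $p+q-q'$, $q,q'\in G$. By the maximum principle it is constant. So $f$ is affine, and Lemma \ref{digits} shows that $X$ is a coset of $L_\pi$ for an odd cycle $\pi$. By Proposition \ref{suff}, $Y=X+t_\pi$.

In general, choose $\theta\in\R^n$ such that no $x-\theta$, $x\in X\cup Y$, has an integer coordinate. Evaluating \eqref{dual} on $\theta+\Z^n$ shows that the sets $X_\theta=\lceil X-\theta\rceil$ and $Y_\theta=\lceil Y-\theta\rceil$, rounded coordinatewise, satisfy \eqref{disc}.

Fix $j$. Each line $\theta+m+\R\be_j$, $m\in\Z^n$, is cut by the boxes $A+x$, $B+y$ into intervals of integer length, whose endpoints therefore lie in one class modulo $1$. By the coprimality in Lemma \ref{digits}, every line $m+\Z\be_j$ meets $X_\theta$. Since all $a_l\ge2$, any two adjacent lines in our family meet a common box. So the class modulo $1$ is the same for all of them. Every box meets such a line, and $j$ was arbitrary. Hence $X\cup Y$ lies in one coset of $\Z^n$, which up to translation is the case already treated.
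\end{proof}

\begin{proposition}\label{tilenec}
Assume (H1) or (H2). If $T$ is a tiling set for $\Omega$, then (i) or (ii) holds. If also $n=d$, then $T$ is a coset of $L_\pi$ with $\pi$ as in (i).
\end{proposition}

\begin{proof}
We may assume $0\in T$. As is well known, $-\Omega$ also tiles with $T$. Indeed, its translates by $T$ are disjoint, so $\phi=\chi_{-\Omega}*T\le1$, and $\chi_\Omega*\phi=|\Omega|$ forces $\phi=1$ almost everywhere.

Suppose that \emph{(ii)} fails. Then $t''$ is short for the pair of boxes $Q,Q$. Take $\kappa$ and $D$ from Lemma \ref{keller}, and write $\chi_Q*\kappa=\chi_W$. For $w\in D+t''$ define multisets
\[
X=\{z':\ z\in T,\ w-z''\in W\},\qquad
Y=\{z'+t':\ z\in T,\ w-t''-z''\in W\}.
\]
Convolve the tiling equations of $\Omega$ and of $-\Omega+(0,(1,\dots,1))$ with $\kappa$ in the last $d-n$ variables, and set those variables equal to $w$ and $w-t''$ respectively. For almost every $w\in D+t''$ this gives \eqref{dual}, with $0\in X$ and $t'\in Y$. (If $n=d$, simply take $X=T$ and $Y=T+t$.)

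If $n=0$, then \eqref{dual} reads $\#X+\#Y=1$, which is impossible. So $n\ge1$, and Proposition \ref{tilerigid} gives $X=L_\pi$ and $t'\in t_\pi+L_\pi$.
\end{proof}

\section{Orthogonality}

For the spectral direction we allow an arbitrary phase on the second box. A \emph{twisted basis} is an orthogonal basis of $L^2(A)\oplus L^2(B)$ of the form
\[
\psi_\la=(e_{\xi(\la)},\ \tau(\la)e_{\xi(\la)}),\qquad \xi(\la)\in\R^n,\quad|\tau(\la)|=1,
\]
where $\la$ runs over an index set $\Lambda$.

\begin{proposition}\label{specrigid}
Let $n\ge1$ and assume (H1) or (H2). For every twisted basis there is an odd cycle $\pi$ such that $\xi$ is a bijection onto a coset of $L_\pi^*$, and $\tau$ is a constant multiple of $e(t_\pi\cdot\xi)$.
\end{proposition}

We prove this under (H1) in the present section, and under \eqref{two} in the next. We are free to add a constant to $\xi$. Regard $u_j=e(a_j\xi_j)$, $v_j=e(b_j\xi_j)$ and $\tau$ as functions on $\Lambda$, and write $u^\alpha$, $v^\gamma$ for monomials. Multiplying the relation $\langle\psi_\la,\psi_\mu\rangle=0$ by $\prod_j(\xi_j(\la)-\xi_j(\mu))$ gives
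\begin{equation}\label{corner}
\prod_j\big(1-u_j(\la)\overline{u_j(\mu)}\big)
=-\tau(\la)\overline{\tau(\mu)}\prod_j\big(1-v_j(\la)\overline{v_j(\mu)}\big).
\end{equation}
This also holds for $\la=\mu$. It is the analogue of the endpoint relation used by Bose and Madan \cite{BM} on the line.

\begin{lemma}\label{vanish}
If $z\ne0$ is short and $D=(0,\delta)^n$ is small enough, then for $f,g\in L^2(D)$,
\begin{equation}\label{van}
\sum_\la e(z\cdot\xi(\la))\,\hat f(\xi(\la))\,\overline{\hat g(\xi(\la))}=0.
\end{equation}
For $z=0$ the sum equals $V\langle f,g\rangle$.
\end{lemma}

\begin{proof}
The last statement is Parseval's formula. For $z\ne0$, take $\kappa$ and $D$ from Lemma \ref{keller}, shrinking $D$ so that $D\subset A$ and $D\cap(D+z)=\emptyset$. Convolution with $\kappa$ multiplies $\hat\chi_A$ and $\hat\chi_B$ by the same factor $\hat\kappa$, and $\hat\kappa(0)=1$. Hence the $\psi_\la$ remain orthogonal, with squared norm $V$, for the weights $\chi_A*\kappa$ and $\chi_B*\kappa$.

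The expansion $V^{-1}\sum\hat f(\xi(\la))\psi_\la$ of $(f,0)$ therefore converges in the weighted space, to a vector of norm $\|f\|$. The first component of this vector equals $f$ on $D$, which accounts for the whole norm. So that component vanishes on $D+z$. Pairing it with $g(\cdot-z)$ gives \eqref{van}.
\end{proof}

\begin{lemma}\label{monomial}
Under (H1) there is a signed permutation $\pi$ such that the functions $u_iv_{\sigma(i)}^{-\eta_i}$ and $\tau\,e(-t_\pi\cdot\xi)$ are constant on $\Lambda$.
\end{lemma}

\begin{proof}
Let $f=\delta^{-n/2}\chi_D$, where $\delta$ is small and chosen so that $\hat f(\xi(\la))\ne0$ for all $\la$. The weights $V^{-1}|\hat f(\xi(\la))|^2$ define a probability measure on $\Lambda$. By \eqref{short} and Lemma \ref{vanish}, the monomials $v^\gamma$, $\gamma\in\{0,1,2\}^n$, are orthonormal for this measure. In particular they are linearly independent.

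As $\mu$ varies, the right sides of \eqref{corner}, viewed as functions of $\la$, span the $2^n$-dimensional space with basis $\{\tau v^\ep\}$. The left sides lie in the span of the $2^n$ functions $u^\alpha$. Hence these functions form another basis of the same space:
\[
u^\alpha=\tau\,\ell_\alpha(v),
\]
where the $\ell_\alpha$ are linearly independent polynomials of degree at most $1$ in each variable. Give polynomials the Euclidean norm of their coefficients. Then $\|\ell_\alpha\|=1$, since $|u^\alpha|=1$.

For $\alpha_i=0$, the relation $\ell_\alpha\ell_{\be_i}=\ell_{\alpha+\be_i}\ell_0$ holds on $\Lambda$ and has degree at most $2$ in each variable. So it holds identically. Writing $\ell_{\be_i}/\ell_0=p_i/q_i$ in lowest terms, we get $\ell_\alpha=\ell_0\prod(p_i/q_i)^{\alpha_i}$. The polynomials $p_i,q_i$ are linearly independent.

Similarly, \eqref{corner} gives the polynomial identity $\sum(-1)^{|\alpha|}\ell_\alpha(x)\bar\ell_\alpha(y)=-\prod(1-x_jy_j)$, where the bar conjugates coefficients. With $K_i(x,y)=q_i(x)\bar q_i(y)-p_i(x)\bar p_i(y)$, this becomes
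\begin{equation}\label{factor}
\ell_0(x)\bar\ell_0(y)\prod_iK_i(x,y)=-\prod_iq_i(x)\bar q_i(y)\prod_j(1-x_jy_j).
\end{equation}
Each $K_i$ is non-constant. It has no non-constant factor in $x$ alone, as such a factor would divide both $p_i$ and $q_i$; the same goes for $y$. The right side of \eqref{factor} has exactly $n$ irreducible factors involving both $x$ and $y$. By unique factorization,
\[
K_i=\eta_i(1-x_{\sigma(i)}y_{\sigma(i)}),\qquad \ell_0=c\prod_iq_i,
\]
for a permutation $\sigma$ and non-zero constants $\eta_i,c$. In particular $p_i$ and $q_i$ are linear combinations of $1$ and $x_{\sigma(i)}$.

Normalize $\|q_i\|=1$. Norms multiply for polynomials in separate variables, so $\|\ell_\alpha\|=1$ gives $|c|=\|p_i\|=1$. Then \eqref{factor} gives $\prod\eta_i=-1$. Viewing $p_i,q_i$ as unit vectors in $\C^2$, we have
\[
q_iq_i^*-p_ip_i^*=\eta_i\,\mathrm{diag}(1,-1).
\]
The eigenvalues of the left side are $\pm(1-|\langle p_i,q_i\rangle|^2)^{1/2}$. Hence $\eta_i\in[-1,1]$, and therefore $\eta_i=\pm1$ and $p_i\perp q_i$. Now $q_i$ and $p_i$ are eigenvectors with eigenvalues $1$ and $-1$. Up to constant factors, $(q_i,p_i)$ is thus $(1,x_{\sigma(i)})$ if $\eta_i=1$, and $(x_{\sigma(i)},1)$ if $\eta_i=-1$. Since $u_i=p_i(v)/q_i(v)$ and $\tau=1/\ell_0(v)$, the lemma follows.
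\end{proof}

\begin{proof}[Proof of Proposition \ref{specrigid} under (H1)]
We may assume that $\xi$ takes the value $0$. By Lemma \ref{monomial}, $e(z\cdot\xi)=1$ for all $z\in L_\pi$. Also $\tau$ is determined by $\xi$, so $\xi$ is injective. Lemma \ref{vanish} with $f=g$ shows that $L_\pi$ has no non-zero short vector, so Lemma \ref{coset} applies.

Consider the $L_\pi$-periodic distribution $\omega=\sum_\la e_{\xi(\la)}$. For $f,g\in C_c^\infty(D)$, the sum in \eqref{van} is $\int(\omega*f)(x+z)\overline{g(x)}\,dx$. Hence $\omega=V\delta_0$ near $0$, and $\omega=0$ near each non-zero short vector. Every coset of $L_\pi$ contains a short vector, so $\omega=V\sum_{z\in L_\pi}\delta_z$. By Poisson's formula, $\xi(\Lambda)=L_\pi^*$ and the covolume of $L_\pi$ is $V$. Thus $\pi$ is an odd cycle.
\end{proof}

\section{Completeness}

The following lemma rests on the packing and tiling argument of Kolountzakis \cite{K2}.

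\begin{lemma}\label{slice}
Let $I=[0,1)^r$, let $\mathcal H$ be a separable Hilbert space, and let $e_{\zeta(\la)}\otimes\varphi_\la$ be an orthonormal basis of $L^2(I)\otimes\mathcal H$. Then for almost every $\theta\in\R^r$, the vectors $\varphi_\la$ with $\zeta(\la)\in\theta+I$ form an orthonormal basis of $\mathcal H$. If $\dim\mathcal H<\infty$, this holds for every $\theta$.
\end{lemma}

\begin{proof}
These vectors are orthonormal, since $\hat\chi_I$ has no zeros in $(-1,1)^r$. For a unit vector $h$, put $\nu=\sum|\langle h,\varphi_\la\rangle|^2\delta_{\zeta(\la)}$ and $\Phi(\theta)=\nu(\theta+I)$. Bessel's inequality gives $\Phi\le1$. Parseval's formula for $e_\theta\otimes h$ gives $|\hat\chi_I|^2*\nu=1$, and hence $|\hat\chi_I|^2*\Phi=1$. As $\int|\hat\chi_I|^2=1$, we get $\Phi=1$ almost everywhere. Letting $h$ run over an orthonormal basis proves completeness.

If $\dim\mathcal H<\infty$, the points $\zeta(\la)$ are locally finite. Then $\theta+I$ contains the same points as $\theta-s+I$ whenever the coordinates of $s$ are small and positive.
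\end{proof}

Now assume \eqref{two}. Cutting $A$ into unit cubes identifies $L^2(A)\oplus L^2(B)$ with $L^2([0,1)^n)\otimes\C^V$, and $\psi_\la$ with $e_{\xi(\la)}\otimes\varphi_\la$, where
\[
\varphi_\la=\big((v^m(\la))_{m\in F},\ \tau(\la)\big).
\]
By Lemma \ref{slice}, each \emph{slice} $\Sigma=\{\la:\ \xi(\la)\in\theta+[0,1)^n\}$ has $V$ elements, and the square matrix with rows $V^{-1/2}\varphi_\la$, $\la\in\Sigma$, is unitary. So the functions $v^m$, $m\in F$, and $\tau$ form an orthonormal basis for the uniform probability measure on $\Sigma$.

\begin{lemma}\label{finite}
For each slice $\Sigma$ there is an odd cycle $\pi$ such that, modulo $\Z^n$, $\xi$ maps $\Sigma$ bijectively onto a coset of $L_\pi^*/\Z^n$. On $\Sigma$, the function $\tau$ is a constant multiple of $e(t_\pi\cdot\xi)$, and each $v_j$ runs through the vertices of a regular $V$-gon.
\end{lemma}

\begin{proof}
We may assume that $\xi=0$ at some point of $\Sigma$. Let $M$ be multiplication by $v_1$, and let $\mathcal W$ be the span of the $v^{(0,p)}$, $p\in G$. Then
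\[
L^2(\Sigma)=\mathcal W\oplus M\mathcal W\oplus\C\tau.
\]
Being unitary, $M$ maps $M\mathcal W\oplus\C\tau$ onto $\mathcal W\oplus\C\tau$. Let $w(s)$ be the mean of $v_1^s$, so that
\[
w(s)=\langle M^s\tau,\tau\rangle=V^{-1}\operatorname{tr}M^s.
\]
Let $s$ be the least positive integer with $w(s)\ne0$; it exists because $L^2(\Sigma)$ is finite-dimensional. By induction, for $0<r<s$ the vector $M^r\tau$ lies in $\mathcal W$ if $r$ is odd, and in $M\mathcal W$ if $r$ is even. If $s$ were even, we would have $M^s\tau\in M\mathcal W$ and $w(s)=0$. So $s$ is odd.

Let $P$ be the orthogonal projection onto $\C\tau$, and put $M_1=(1-P)M$. This operator has range in $\mathcal W\oplus M\mathcal W$ and maps each of the two summands into the other, so $\operatorname{tr}M_1^s=0$. Also $M_1^r\tau=M^r\tau$ for $r<s$. Thus each term on the right of
\[
M^s-M_1^s=\sum_{r=0}^{s-1}M_1^rPM^{s-r}
\]
has trace $w(s)$. We obtain $Vw(s)=sw(s)$, that is, $s=V$.

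By Newton's identities $v_1$ runs through the $V$-th roots of unity, and so does $y=v_1^2$. The $N$ orthonormal vectors $\tau v_1y^r$, $0\le r<N$, span $\mathcal W$. Hence $v^{(0,p)}=\tau v_1R_p(y)$ for polynomials $R_p$ of degree less than $N$. We have $|R_p|=1$ at $V>2(N-1)$ points of the unit circle, hence on the whole circle. So $R_p$ is a monomial, of degree $r(p)$ say, and $r$ is a bijection of $G$ onto $\{0,\dots,N-1\}$.

Whenever $p,p+\be_j\in G$, we get $v_j=y^{r(p+\be_j)-r(p)}$. This determines the exponent modulo $V$, and its modulus is less than $N$. So the exponent is a constant $-c_j$, and Lemma \ref{digits} applies. For $z\in\Z^n$,
\[
e(z\cdot\xi)=v_1^{\,z_1-2\sum c_jz_j},
\]
which gives the statements about $\xi$ and the $v_j$. Finally, by Proposition \ref{suff}, $e(t_\pi\cdot\xi)$ is orthogonal to all $v^m$, $m\in F$. It is therefore proportional to $\tau$.
\end{proof}

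\begin{proof}[Proof of Proposition \ref{specrigid} under \eqref{two}]
Move $\theta$ by less than $1/V$ along a coordinate axis. By Lemma \ref{finite}, the slice loses at most one element. The remaining vectors $\varphi_\la$ determine the missing one, since it is orthogonal to them and its entry at $m=0$ is $1$. Hence all slices give the same set of vectors $\varphi_\la$, and so the same pairs $(\xi\bmod\Z^n,\tau)$. The slices with $\theta\in\Z^n$ partition $\Lambda$, and the proposition follows from Lemma \ref{finite}.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions \ref{suff} and \ref{tilenec}, it remains only to consider a spectrum $\Lambda$ of $\Omega$. Identify $L^2(\Omega)$ with $L^2(Q)\otimes(L^2(A)\oplus L^2(B))$, so that
\[
e_\la=e_{\la''}\otimes\big(e_{\la'},\ e(t\cdot\la)e_{\la'}\big).
\]
If $n=d$, Proposition \ref{specrigid} shows that $\Lambda$ is a coset of some $L_\pi^*$ on which $e((t-t_\pi)\cdot\la)$ is constant. Thus $t\in t_\pi+L_\pi$, as required.

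Now let $r=d-n\ge1$, and suppose that \emph{(i)} fails. We claim that there are a measure $\nu\ge0$ on $\R^r$ and a constant $c>0$ such that, for almost every $\theta$,
\begin{equation}\label{last}
\nu(\theta+Q)=c,\qquad \int_{\theta+Q}e(t''\cdot\zeta)\,d\nu(\zeta)=0.
\end{equation}
Put $\Lambda_\theta=\{\la\in\Lambda:\ \la''\in\theta+Q\}$ and apply Lemma \ref{slice}. If $n=0$, then for almost every $\theta$ the vectors $(1,e(t\cdot\la))$, $\la\in\Lambda_\theta$, form an orthogonal basis of $\C^2$. So the counting measure of $\Lambda$ satisfies \eqref{last}.

If $n\ge1$, then for almost every $\theta$ the set $\Lambda_\theta$ indexes a twisted basis. By Proposition \ref{specrigid}, as $\la$ runs over $\Lambda_\theta$, the point $\la'$ runs over a coset of some $L_\pi^*$, and $e(t''\cdot\la'')$ is a constant multiple of $e((t_\pi-t')\cdot\la')$. Choose $h\in C_c^\infty(\R^n)$ with $\hat h\ge0$ and $h(0)>0$, supported in a ball that misses $L_\pi\setminus\{0\}$ and $t_\pi-t'+L_\pi$ for each of the finitely many odd cycles $\pi$. This is possible because \emph{(i)} fails. By Poisson's formula, $\nu=\sum_\la\hat h(\la')\delta_{\la''}$ satisfies \eqref{last} with $c=Vh(0)$. The claim is proved.

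Multiply the second equation of \eqref{last} by $e(-t''\cdot\theta)$ and integrate over $\theta\in[0,R]^r$. Using the first equation to bound the contribution near the boundary, we get
\[
\nu([1,R]^r)\int_Qe(t''\cdot x)\,dx=O(R^{r-1}).
\]
The first equation also gives $\nu([1,R]^r)=cR^r+O(R^{r-1})$. Hence $\int_Qe(t''\cdot x)\,dx=0$, so some coordinate of $t''$ is a non-zero integer. This is \emph{(ii)}.
\end{proof}

\end{document}
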